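# Prescribing the localization length in 1D speckle potentials to all orders in the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which energy dependences of the Anderson localization length can be produced in a weak one-dimensional speckle potential by shaping the pupil. On any finite window of positive energies, every smooth positive profile can be imposed on the exact Lyapunov exponent, with an error smaller than any power of the disorder amplitude. The only restriction is a sharp threshold on the height of the profile, above which no pupil succeeds even at leading order. For windows spanning up to a factor of four in energy, the threshold is the same for all profiles: one half of the total backscattering strength can be placed in the window. The proof includes remainder bounds, at every order, for the weak-disorder expansion in speckle potentials with smooth pupils.

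## 1 Introduction

Interference between multiply scattered waves can localize a particle in a disordered medium [1]. In one dimension (1D), the strength of this Anderson localization is measured by the Lyapunov exponent $\gamma(E)$, the inverse of the localization length. For weak disorder, its leading (Born) term is proportional to the power spectrum of the potential at twice the particle wave vector [2]. Ultracold atoms in optical speckle give direct access to this quantity [3].

Disorder correlations can thus be used to shape $\gamma(E)$. When the potential can be fabricated point by point, the convolution method of Izrailev and Krokhin produces a chosen profile in the Born approximation [4]. A speckle is more constrained. It is not Gaussian, and its spectrum must be the autocorrelation of a nonnegative pupil function [5]. Płodzień and Sacha obtained band-pass filters with two and three slits [6]. Piraud, Aspect and Sanchez-Palencia predicted that two Gaussian beams make $\gamma$ increase with energy [7]. The closest work to ours is that of Piraud and Sanchez-Palencia [8]. They demonstrated nonmonotonic behavior for the double-slit and double-Gaussian pupils by numerics and third-order perturbation theory, and found significant corrections to the Born term.

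Higher orders have also been calculated for a single slit [9,10] and, recently, for stealthy disorder [11]. These expansions treat given models and come without remainder bounds. Rigorous weak-disorder asymptotics are known under Markov or strong mixing assumptions [12,13]. Those assumptions fail for a speckle of finite aperture, whose realizations are analytic functions.

Here we solve the inverse problem for speckle beyond the Born approximation. Given any smooth positive profile, we construct a pupil for which the Born term and all its corrections add up to that profile. We also find the largest height for which this is possible. To our knowledge, neither result was available before. We first identify the threshold from the optics of the speckle (Sec. 2). We then prove that it governs the exact Lyapunov exponent (Sec. 3), and finally discuss profiles of interest for atomic gases (Sec. 4).

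## 2 Prescribing disorder correlations in speckle potentials

We set $\hbar^2/2m=1$, so that $E=k^2$, and label each point of the diffuser by the wave vector $p$ that it sends along the atomic axis. A *pupil* is a bounded function $I(p)\ge0$ with $\int I=1$ and $\int p^4I<\infty$. The speckle field $\mathcal E$ is the stationary circular Gaussian process with covariance $c$, and the potential is

$$V=\lambda v,\qquad v(z)=|\mathcal E(z)|^2-1,\qquad c(z)=\int I(p)\,e^{ipz}\,dp. \tag{1}$$

The amplitude $\lambda$, denoted $V_{\rm R}$ in Ref. [8], is positive for blue and negative for red detuning. We assume $0<|\lambda|\le1$ and denote disorder averages by a bar. Wick's theorem gives

$$C_n(z_1,\dots,z_n)\equiv\overline{v(z_1)\cdots v(z_n)}=\sum_\Pi\prod_{j=1}^n c(z_j-z_{\Pi(j)}), \tag{2}$$

where $\Pi$ runs over the permutations without fixed points.

Write $(f_1\star f_2)(q)=\int f_1(p)f_2(p+q)\,dp$. The power spectrum of $v$ is $2\pi S$, where $S=I\star I$. The Born term is $\lambda^2\gamma_2$, with

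$$\gamma_2(k)=\frac{\pi S(2k)}{4k^2},\qquad \int_0^\infty k^2\gamma_2\,dk=\frac{\pi}{16}. \tag{3}$$

The pupil therefore only redistributes a fixed total backscattering strength.

Fix a window $K=(k_1,k_2)$, with $0<k_1<k_2<\infty$, and a continuous profile $g\ge0$ on $K$ normalized by $\int_Kk^2g\,dk=\pi/16$. Our goal is

$$\gamma(k^2)\simeq\mu\lambda^2g(k), \tag{4}$$

where the *efficiency* $\mu$ is the fraction of the total placed in $K$. At Born order, this requires $S=\mu T$ on $Q=(q_1,q_2)=(2k_1,2k_2)$, where

$$T(q)=\frac{q^2}{\pi}\,g(q/2),\qquad \int_QT\,dq=\frac12. \tag{5}$$

We call $\mu$ *feasible* if, on every closed subinterval of $Q$, the function $\mu T$ is a uniform limit of pupil autocorrelations. Let $\mu_*$ be the supremum of the feasible values.

It is enough to consider pupils $I=A^2$ with $A$ smooth and compactly supported. Indeed, these are dense in $L^2$ among all pupils, and $|f_1\star f_2|\le\|f_1\|_2\|f_2\|_2$. We fix one such pupil $\rho$, supported in $[-1,1]$, and use $\rho_\delta(p)=\rho(p/\delta)/\delta$ as a narrow slit.

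**Proposition 1.** *Let $r=\lceil k_2/k_1\rceil$. For every profile,*

$$\frac1{2(r-1)}\le\mu_*\le1-\frac1r. \tag{6}$$

*In particular, $\mu_*=1/2$ whenever $k_2\le2k_1$.*

*Proof.* For the lower bound we use a reference beam, as in off-axis holography [14]. A closed subinterval of $Q$ can be covered by $r-1$ open subintervals of $Q$, each shorter than $q_1$. A partition of unity gives continuous functions $T_j\ge0$, one supported in each, whose sum equals $T$ on the closed subinterval and never exceeds $T$. For each nonzero $T_j$, form the module

$$a_j\,\rho_\delta(p)+\frac{\mu}{a_j}\,T_j(p),\qquad a_j=\Big(\mu\int T_j\Big)^{1/2}. \tag{7}$$

The total weight is $2\sum a_j\le\sqrt{2\mu(r-1)}$, which is at most one for $\mu\le1/[2(r-1)]$. Put any remaining weight in a ballast slit $\rho_{\delta_0}$, with $\delta_0=q_1/4$. Translate the modules and the ballast so that the gaps between them exceed $q_2$. For small $\delta$, only the interference between each $T_j$ and its own reference slit contributes to $S$ on $Q$. Thus $S=\mu\sum_j\rho_\delta\star T_j$ there, which tends uniformly to $\mu T$ on the closed subinterval as $\delta\to0$.

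For the upper bound we use Turán's theorem in the probabilistic manner of Katona [15]. Draw $n$ independent points with density $I$, and join two of them when their distance lies in $Q$. Each pair is joined with probability $2\int_QS$. No $r+1$ points are all joined to each other, since the extreme ones would be more than $rq_1\ge q_2$ apart. By Turán's theorem, such a graph has at most $(1-1/r)n^2/2$ edges. Averaging and letting $n\to\infty$ gives $2\int_QS\le1-1/r$ for every pupil. With Eq. (5), every feasible $\mu$ is at most $1-1/r$. ∎

## 3 Anderson localization in the designed speckle potentials

We now turn to the equation $-\psi''+V\psi=E\psi$. Its Lyapunov exponent is $\gamma(E)=\lim_{L\to\infty}L^{-1}\,\overline{\ln\|\mathcal T_L(E)\|}$, where $\mathcal T_L$ is the transfer matrix across a length $L$. Our main result is that $\mu_*$ separates design to all orders from failure at leading order.

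**Theorem.** *Let the profile $g$ be positive and infinitely differentiable on $K$.*

*(a) If $0<\mu<\mu_*$, then for every closed interval $K'\subset K$ there are smooth pupils $I_\lambda$, all contained in one bounded aperture, such that*

$$\max_{k\in K'}\big|\gamma(k^2)-\mu\lambda^2g(k)\big|=O(|\lambda|^N)\quad\text{for every }N \tag{8}$$

*as $\lambda\to0$ with either sign.*

*(b) If $\mu>\mu_*$, there are a closed interval $K'\subset K$ and a constant $\kappa>0$ such that, for all sufficiently small $|\lambda|$ and all pupils, the left-hand side of Eq. (8) is at least $\kappa\lambda^2$.*

We first derive exact equations at complex energy and use them to control the perturbation series. We then prove (a) by correcting the pupil, and (b) by an estimate valid for all pupils. The letter $C$ denotes constants that may change from line to line.

### Exact equations

We use two standard facts on stationary ergodic potentials whose supremum over a unit interval has finite moments [16,17].

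First, for $\varepsilon=\mathrm{Im}\,E>0$ there are solutions $\psi_\pm$, unique up to a factor, that are square integrable at $\pm\infty$. The processes $m_\pm=\psi_\pm'/\psi_\pm$ are stationary and obey $m'=V-E-m^2$, and $m_-(z)$ depends only on the potential to the left of $z$. The function $w=\overline{m_-}$ is analytic in $E$, and $\gamma=\mathrm{Re}\,w$.

Second, the Thouless formula gives, for every real $E$,

$$\gamma(E+i\varepsilon)-\gamma(E)=\frac12\int\ln\Big[1+\frac{\varepsilon^2}{(E-E')^2}\Big]\,d\mathcal N(E'), \tag{9}$$

where $\mathcal N$ is the integrated density of states.

Integrating $[\mathrm{Im}\,\psi^*\psi']'=-\varepsilon|\psi|^2$ over a half-line gives $\pm\mathrm{Im}\,m_\pm(0)=\varepsilon\|\psi_\pm\|^2/|\psi_\pm(0)|^2>0$. On a unit interval ending at the origin, the Sobolev inequality bounds $|\psi(0)|^2+|\psi'(0)|^2$ by $C\int(|\psi|^2+|\psi''|^2)$. Hence

$$1+|m_\pm|^2\le\frac{CY}{\varepsilon}\,|\mathrm{Im}\,m_\pm|,\qquad Y=1+\sup_{|z|\le1}|V-E|^2. \tag{10}$$

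Both $|m_\pm|$ and $1/|\mathrm{Im}\,m_\pm|$ are thus at most $CY/\varepsilon$, so the averages below exist.

For two jointly stationary potentials $V$ and $U$, the process $\ln(m_-[V]-m_+[U])$ is stationary, so its derivative has zero mean. For $U=V$ this gives $\overline{m_+}=-w$. In general it then gives

$$w[V]-w[U]=\overline{\left(\frac{V-U}{m_-[V]-m_+[U]}\right)}. \tag{11}$$

Let $E=k^2$, with $\mathrm{Re}\,k$ in a compact subset of $(0,\infty)$ and $0<\eta\equiv\mathrm{Im}\,k\le\mathrm{Re}\,k$. Define the reflection amplitude $u$ by $1+u=2k/(k+im_-)$. Since $\mathrm{Re}(k+im_-)\ge\mathrm{Re}\,k$, we have $|u|\le4$ for every realization. Equation (11) with $U=0$ and the Riccati equation become

$$w=-ik-\frac{\lambda}{2ik}\,\overline{vu},\qquad (u^\nu)'=2ik\nu\,u^\nu+\frac{\lambda\nu}{2ik}\,vP_\nu(u), \tag{12}$$

where $\nu\ge1$ and $P_\nu(u)=u^{\nu-1}+2u^\nu+u^{\nu+1}$. This is a hierarchy of the Berezinskii type [18]. Integrating it over a length $\ell$ yields

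$$u^\nu(0)=e^{2ik\nu\ell}u^\nu(-\ell)+\frac{\lambda\nu}{2ik}\int_0^\ell e^{2ik\nu t}\,v(-t)\,P_\nu(u(-t))\,dt. \tag{13}$$

### Perturbative coefficients

Apply Eq. (13) with $\ell=\infty$ to $\overline{vu}$, and repeat on all terms that still contain $u$, for $M$ steps in total. Bounding the terms of the last step by $|u|\le4$ and Hölder's inequality, we obtain

$$\Big|w+ik-\sum_{n=2}^M\lambda^nw_n(k)\Big|\le C_M|\lambda|^{M+1}\eta^{-M}, \tag{14}$$

$$w_n=-\frac1{(2ik)^n}\sum_{\boldsymbol\nu}2^{f(\boldsymbol\nu)}\int_{t_j>0}C_n(0,-t_1,\dots,-t_1-\dots-t_{n-1})\prod_{j=1}^{n-1}\nu_j\,e^{2ik\nu_jt_j}\,dt_j. \tag{15}$$

The sum runs over sequences of positive integers with $\nu_1=\nu_{n-1}=1$ and $|\nu_{j+1}-\nu_j|\le1$, and $f$ counts the steps with $\nu_{j+1}=\nu_j$. The constant in Eq. (14) depends on the disorder only through the moments of $v(0)$.

To reach the real axis, substitute $\nu_jt_j=x\omega_j$ with $\sum\omega_j=1$:

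$$w_n=-(2ik)^{-n}\int_0^\infty e^{2ikx}\,x^{n-2}F_n(x)\,dx. \tag{16}$$

By Eq. (2), $F_n$ is a finite sum of integrals over $\omega$ of products of $n$ factors $c(x\,l(\omega))$, with $l$ linear. Define the dilation-invariant norms

$$\|c\|_{(M)}=\max_{0\le j\le M}\,\sup_z|(z\partial_z)^jc(z)|.$$

Then $|x^M\partial_x^MF_n|\le C\|c\|_{(M)}^n$.

Differentiate Eq. (16) $j$ times in $k$ and split the integral with a smooth cutoff near $x=1$. The inner part is bounded directly. In the outer part, $n+j$ integrations by parts leave an integrand of order $x^{-2}$. Hence $w_n$ extends smoothly to $\eta=0$. Since it is a multilinear expression in $c$, any two covariances $c$ and $\hat c$ satisfy

$$|\partial_k^jw_n[c]|\le C,\qquad |\partial_k^j(w_n[c]-w_n[\hat c])|\le C\|c-\hat c\|_{(n+j)}, \tag{17}$$

where $C$ depends on them only through a bound on their norms $\|\cdot\|_{(n+j)}$.

For real $k$ we set $\gamma_n=\mathrm{Re}\,w_n$. For $n=2,3,4$, Eq. (15) reproduces the phase-formalism coefficients of Ref. [9].

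### Remainder at real energy

The bound (14) diverges as $\eta\to0$. The next result holds at real energy, even when the pupil contains a slit that narrows with $\lambda$.

**Proposition 2.** *Consider pupils $I(p)=A_1(p)^2+\delta^{-1}A_0(p/\delta)^2$, with real $A_0,A_1$ in a fixed bounded set of Schwartz functions and $|\lambda|^{1/4}\le\delta\le1$. Uniformly in these pupils and in $k$ in a compact subset of $(0,\infty)$,*

$$\Big|\gamma(k^2)-\sum_{n=2}^N\lambda^n\gamma_n(k)\Big|\le C_N|\lambda|^{N+1}. \tag{18}$$

*Proof.* The covariance has the form $c_1(z)+c_0(\delta z)$ with Schwartz functions $c_0,c_1$. Its norms are bounded independently of $\delta$, and so are the constants in Eq. (17).

*Step 1: finite range.* Suppose first that $v$ is a centered stationary process whose restrictions to $(-\infty,-\ell]$ and $[0,\infty)$ are independent, with $\ell\ge1$. Let $X$ be a functional of $v$ on $[0,\infty)$ that does not depend on $\lambda$.

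Averaging Eq. (12) gives $\overline{u^\nu}=\lambda\,\overline{vP_\nu(u)}/4k^2$. Moreover, $X-\overline X$ is centered and independent of $u(-\ell)$. With Eq. (13), it follows that

$$\overline{Xu^\nu(0)}=\frac{\lambda\overline X}{4k^2}\,\overline{vP_\nu(u)}+\frac{\lambda\nu}{2ik}\int_0^\ell e^{2ik\nu t}\;\overline{(X-\overline X)\,v(-t)\,P_\nu(u(-t))}\;dt. \tag{19}$$

We claim that $\overline{Xu^\nu(0)}$ equals a polynomial in $\lambda$ of degree less than $M$, up to an error $C_{M,\nu}(|\lambda|\ell)^M\|X\|_{2^M}$. Here $\|X\|_s=(\overline{|X|^s})^{1/s}$, and the constant depends on neither $\eta$ nor $\ell$.

The claim is trivial for $\nu=0$, and follows from $|u|\le4$ for $M=0$. After a translation, every average on the right of Eq. (19) is a sum of terms of the same form, with $X$ replaced by $v(0)$ or by $(X-\overline X)v(-t)$. Since

$$\|(X-\overline X)v(-t)\|_{2^M}\le2\|X\|_{2^{M+1}}\|v(0)\|_{2^{M+1}},$$

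the claim for $M$ implies the claim for $M+1$.

Now take $X=v(0)$ and $\nu=1$. Letting $\lambda\to0$ at fixed $\eta$ and $\ell$ identifies the resulting polynomial for $w$ with that of Eq. (14). Thus, uniformly in $\eta$,

$$\Big|w+ik-\sum_{n=2}^M\lambda^nw_n\Big|\le C_M|\lambda|^{M+1}\ell^M. \tag{20}$$

*Step 2: truncating the speckle.* Write $\mathcal E(z)=\mathcal E_1(z)+\mathcal E_0(\delta z)$. Here $\mathcal E_i=h_i*W_i$, the $W_i$ are independent complex white noises, and $h_i(z)=(2\pi)^{-1/2}\int A_i(p)e^{ipz}dp$.

Multiply each $h_i$ by $\zeta(|\lambda|^{1/4}z)$, where $\zeta$ is smooth, supported in $[-1,1]$ and equal to one near zero. This defines a field $\hat{\mathcal E}$ with covariance $\hat c$, and a potential $\hat V=\lambda[|\hat{\mathcal E}|^2-\hat c(0)]$. Step 1 applies to it with $\ell=2|\lambda|^{-1/2}$.

The kernels have changed by less than any power of $|\lambda|$ in every Schwartz seminorm. The same is therefore true of $\|c-\hat c\|_{(M)}$ and of $\|V(0)-\hat V(0)\|_2$. The denominator in Eq. (11) has modulus at least $|\mathrm{Im}\,m_-[V]|$, so Eq. (10) gives

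$$|w[V]-w[\hat V]|\le C\varepsilon^{-1}\|V(0)-\hat V(0)\|_2. \tag{21}$$

*Step 3: returning to real energy.* As in the work of Shamis and Spencer [19], a crude bound on the density of states is sufficient. We prove in the Appendix that, for bounded real $E$ and $0<\varepsilon\le1$,

$$0\le\gamma(E+i\varepsilon)-\gamma(E)\le C(\varepsilon/|\lambda|)^{1/23}, \tag{22}$$

where $C$ depends on the pupil only through a bound on $\int p^4I$.

Choose $\varepsilon=|\lambda|^{23N+24}$ and $k_\varepsilon=(k^2+i\varepsilon)^{1/2}$. Equations (22), (21) and (20), the last with $M=2N$, give

$$\gamma(k^2)=\mathrm{Re}\Big[-ik_\varepsilon+\sum_{n=2}^{2N}\lambda^nw_n[\hat c](k_\varepsilon)\Big]+O(|\lambda|^{N+1}).$$

By Eq. (17), we may replace $\hat c$ by $c$, replace $k_\varepsilon$ by $k$, and drop the terms with $n>N$, within the same error. ∎

The double-Gaussian pupil is covered by the case $\delta=1$. Its nonmonotonic behavior [7,8] is thereby proved for the exact exponent at sufficiently weak disorder.

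### Correcting the pupil: proof of (a)

Let $Q'=2K'$, and choose a closed interval $Q''\subset Q$ containing $Q'$ in its interior. Let $0\le\chi\le1$ be smooth, equal to one on $Q'$ and supported in the interior of $Q''$.

Pick a feasible $\mu_1>\mu$ and set $a=(1-\sqrt{\mu/\mu_1})/2$. For a small $\beta>0$, let $\theta=\sqrt{(\mu-2\beta)/\mu_1}$. Choose a pupil $I_0$, with a smooth compactly supported square root, such that $|I_0\star I_0-\mu_1T|\le\beta T$ on $Q''$. The residual $R=\mu T-\theta^2I_0\star I_0$ is smooth and satisfies $\beta T\le R\le3\beta T$ on $Q''$.

For a function $\sigma$ on $Q''$, write $s=\chi^2\sigma$, extended by zero, and define

$$I[\sigma](p)=\theta I_0(p-p_0)+a\rho_\delta(p)+s(p)+b\,\rho_{\delta_0}(p+p_0), \tag{23}$$

with $\delta=|\lambda|^{1/4}$ and $b=1-\theta-a-\int s$. The four terms are the main aperture, a reference slit, a correcting mask and the ballast. For $p_0$ large and fixed, and $|\lambda|$ small,

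$$S=\theta^2I_0\star I_0+a\,\rho_\delta\star s+s\star s\quad\text{on }Q''.$$

Set $\Gamma_n[\sigma](q)=q^2\gamma_n(q/2)/\pi$, evaluated for this pupil, and define on $Q''$

$$\Phi(\sigma)=\big(a\sigma+s\star s-R\big)+a(\rho_\delta\star s-s)+\sum_{n=3}^N\lambda^{n-2}\,\Gamma_n[\sigma]. \tag{24}$$

On $Q'$ we have $s=\sigma$, so that

$$\sum_{n=2}^N\lambda^n\gamma_n(k)-\mu\lambda^2g(k)=\frac{\pi\lambda^2}{4k^2}\,\Phi(\sigma)(2k),\qquad k\in K'. \tag{25}$$

We first cancel the first bracket of Eq. (24). Consider the map $\sigma\mapsto(R-s\star s)/a$ on the closed subset of $C^1(Q'')$ where $\|\sigma\|_\infty\le4\beta\max_{Q''}T/a$. A derivative of a convolution can be placed on either factor, the other being estimated in $L^1$. For small $\beta$, the map therefore preserves this set and is a contraction, with constant $O(\beta)$.

Its fixed point $\sigma_0=R/a+O(\beta^2)$ is strictly positive and gives $b\ge a-O(\beta)>0$. It is also smooth, because $s_0=\chi^2\sigma_0\in C^j$ implies $s_0\star s_0\in C^{2j}$.

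The linearization of the bracket at $\sigma_0$ is

$$\mathcal L\tau=a\tau+s_0\star(\chi^2\tau)+(\chi^2\tau)\star s_0.$$

For small $\beta$, it is invertible on $C^0(Q'')$ by a Neumann series. The two convolutions map $C^0$ boundedly into each $C^j$, so $\mathcal L^{-1}$ is bounded on each $C^j(Q'')$. We now fix $\beta$, independently of $\lambda$.

The remaining terms are cancelled by the iteration

$$\sigma_{i+1}=\sigma_i-\mathcal L^{-1}\Phi(\sigma_i). \tag{26}$$

We claim that $\Phi(\sigma_i)=O(\delta^{i+1})$ and $\sigma_i-\sigma_0=O(\delta)$, in every $C^j$ norm. Two estimates are needed:

- $\|\rho_\delta\star s-s\|_{C^j}\le\delta\|s\|_{C^{j+1}}$.
- Changing $\sigma$ by $\tau$ changes $c$ by at most $C\|\tau\|_{C^M}$ in the norm $\|\cdot\|_{(M)}$, since $z\partial_z$ acts on the pupil as $I\mapsto-(pI)'$. By Eq. (17), $\Gamma_n$ is bounded in $C^j$ and changes by at most $C\|\tau\|_{C^{n+j}}$, uniformly in $\delta$.

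As $|\lambda|\le\delta$, the claim holds for $i=0$. If it holds for $i$, then $\tau=\sigma_{i+1}-\sigma_i$ is $O(\delta^{i+1})$ in every $C^j$. The two estimates, with $\sigma_i-\sigma_0=O(\delta)$ for the quadratic term, give

$$\Phi(\sigma_{i+1})=\Phi(\sigma_i)+\mathcal L\tau+O(\delta^{i+2})=O(\delta^{i+2}),$$

which proves the claim.

After $4N$ steps, $\Phi=O(|\lambda|^N)$. For small $|\lambda|$, both $\sigma_{4N}$ and $b$ remain bounded away from zero. Hence $\chi\sqrt{\sigma_{4N}}$ is smooth with bounded derivatives, and Eq. (23) is a pupil of the class covered by Proposition 2. Equations (18) and (25) then give a design error $O(|\lambda|^{N+1})$.

Finally, choose $\lambda_N$ decreasing to zero such that the $N$th design has error at most $|\lambda|^N$ for $|\lambda|\le\lambda_N$. Using that design for $\lambda_{N+1}<|\lambda|\le\lambda_N$ defines one family $I_\lambda$, in a fixed aperture, that satisfies Eq. (8) for all $N$. ∎

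### Optimality of the threshold: proof of (b)

We must exclude all pupils, including those with arbitrarily fine structure, for which the Born approximation may fail at a given energy. We show that it always holds after averaging over energy. For any real smooth $\phi$ with compact support in $K$,

$$\Big|\int\phi(k)\,\big[\gamma(k^2)-\lambda^2\gamma_2(k)\big]\,dk\Big|\le C_\phi|\lambda|^3, \tag{27}$$

with $C_\phi$ independent of the pupil.

The law of $v(0)$ is the same for all pupils. By Eq. (14), the analytic function $\Delta=w+ik-\lambda^2w_2$ therefore satisfies $|\Delta|\le C|\lambda|^3\eta^{-2}$, with one constant for all pupils. For $0<\eta\le k_1$, define

$$J(\eta)=\int\Big(\phi+i\eta\phi'-\frac{\eta^2}{2}\phi''\Big)\,\Delta(k+i\eta)\,dk.$$

Using $\partial_\eta\Delta=i\partial_k\Delta$ and integrating by parts gives $J'(\eta)=(i\eta^2/2)\int\phi'''\Delta\,dk=O(|\lambda|^3)$. Since $J(k_1)=O(|\lambda|^3)$, the same bound holds for $J(\eta)$ uniformly in $\eta$.

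Now let $\eta\to0$ for a fixed pupil. The function $w+ik$ is bounded by Eq. (12), and $w_2$ is continuous up to the real axis because $|c|^2$ is integrable. By Eq. (22), $\gamma$ is also continuous up to the real axis. Hence $\mathrm{Re}\,J(\eta)$ tends to the integral in Eq. (27), which proves that estimate.

Suppose that (b) fails for some $\mu>\mu_*$. Then there are pupils $I_n$ and amplitudes $\lambda_n\to0$ such that $\gamma/\lambda_n^2\to\mu g$ uniformly on closed subintervals of $K$. By Eqs. (27) and (3), $S_n=I_n\star I_n$ tends to $\mu T$ as a distribution on $Q$.

The blurred pupil $I_n*\rho_d$ has autocorrelation $S_n*\varphi_d$, where $\varphi_d=\rho_d\star\rho_d$. At fixed $d$, these functions are equicontinuous because $\int S_n=1$. On any closed subinterval of $Q$, and for $d$ small enough, they therefore converge uniformly to $\mu T*\varphi_d$. Letting $d\to0$ shows that $\mu$ is feasible, contradicting $\mu>\mu_*$. ∎

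## 4 Prospects for observation with ultracold atoms

The exponent $\gamma$ governs transmission at fixed energy, and can be probed with the narrow energy distributions proposed in Refs. [7,8]. The choice $g\propto k^2$ gives a localization length proportional to $1/E$ over a window of any prescribed finite extent. This reverses the usual white-noise law, and extends the signature of quantum localization discussed in Ref. [7] to an arbitrary range of energies.

Filters with transparent bands correspond to continuous profiles that have zeros. Propositions 1 and 2 cover them at leading order. For $0<\mu<\mu_*$ and any tolerance, one pupil, independent of $\lambda$, brings $\gamma/\lambda^2$ within that tolerance of $\mu g$ on $K'$ for all sufficiently small $|\lambda|$. The exact exponent can thus have any number of peaks, with arbitrarily high contrast.

A flat profile is useful for expanding gases. For $k_2=2k_1$ and any $\mu<1/2$, Eq. (4) reads

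$$\gamma\simeq\frac{3\pi\mu}{112}\,k_1\Big(\frac{V_{\rm R}}{E_1}\Big)^2, \tag{28}$$

where the window extends from $E_1$ to $4E_1$. For $\mu=0.45$, $k_1=2\ \mu{\rm m}^{-1}$ and $|V_{\rm R}|=0.2E_1$, the target localization length is about $0.33$ mm. This number only indicates the scale, since the theorem does not certify the accuracy at a given amplitude.

In the usual weak-disorder theory of expansion, which we do not establish here, each energy component has a stationary density that depends on $E$ only through $\gamma(E)$ [18,20]. Within that theory, a cloud whose energies lie in the flat window acquires the density profile of a single localization length, without a monochromatic source.

## 5 Conclusion

We have shown that the nonmonotonic localization found for two pupils in Ref. [8] is a special case of a general property of weak 1D speckle. Any smooth positive energy dependence can be imposed on the exact Lyapunov exponent to all orders, for either detuning, at any efficiency below $\mu_*$. No pupil can exceed this threshold, which equals $1/2$ for energy windows of ratio at most four.

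The result is asymptotic. The pupil depends on the amplitude and its sign, and we have not evaluated the constants in the error bounds. For wider windows, $\mu_*$ is characterized by the optical problem of Sec. 2 and bounded by Eq. (6), but we have no closed form for it.

## Appendix

**Continuity of the integrated density of states.** We prove a Wegner-type estimate [21]. For bounded $E$ and $0<x\le1$,

$$\mathcal N(E+x)-\mathcal N(E)\le C(x/|\lambda|)^{1/23}. \tag{29}$$

The idea is that a complex field on a line rarely approaches zero, so a small change of the light intensity shifts all the levels. The exponent is not optimized.

Let $n_L(U,E)$ count the Dirichlet eigenvalues of $-\partial_z^2+U$ on $[0,L]$ that do not exceed $E$. It is nonincreasing in $U-E$. Oscillation theory and Dirichlet–Neumann bracketing [16] give

$$n_L(U,E)\le\int_0^L(1+|U-E|)\,dz,\qquad 0\le L\,\mathcal N(E)-\overline{n_L(V,E)}\le2. \tag{30}$$

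In particular, $\mathcal N(E)\le C(1+|E|)$.

Take an integer $L\ge5$. Let $\Omega$ be the event that $|\mathcal E|\le L$, $|\mathcal E'|\le L$ and $|\mathcal E|\ge L^{-4}$ throughout $[0,L]$. By the Sobolev inequality, the moments of $\sup_{[0,1]}(|\mathcal E|+|\mathcal E'|)$ are bounded in terms of $\int p^4I$. The first two conditions therefore fail with probability $O(L^{-2})$.

If only the third condition fails, then $|\mathcal E|\le2L^{-4}$ at one of the $L^6+1$ points of a grid of spacing $L^{-5}$. Since $|\mathcal E|^2$ is exponentially distributed, this has probability at most $4L^{-8}$ at each point. Hence $\Omega$ fails with probability $O(L^{-2})$.

Divide $[0,L]$ into $D=L^{26}$ equal cells. Let $\mathcal E_{\rm s}$ be the step function that equals $\mathcal E$ at the left end of each cell, and set

$$U_t=\lambda\big[(1+t)|\mathcal E_{\rm s}|^2-1\big],\qquad t=-\mathrm{sgn}(\lambda)L^{-14},\qquad x=|\lambda|L^{-23}.$$

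On $\Omega$ we have $|V-U_0|\le2x$ and $U_t\le U_0-Lx$. Since $L\ge5$, it follows that on $\Omega$

$$n_L(V,E+x)-n_L(V,E)\le n_L(U_t,E-2x)-n_L(U_0,E-2x). \tag{31}$$

By Eq. (30), each of these four counts has root mean square $O(L)$. By the Cauchy–Schwarz inequality, the complement of $\Omega$ contributes $O(1)$ to their averages.

The field $\mathcal E_{\rm s}$ is a linear function of $D$ independent standard complex Gaussian variables. Passing from $U_0$ to $U_t$ amounts to multiplying their variances by $1+t$. The corresponding likelihood ratio has mean one and variance $(1-t^2)^{-D}-1=O(L^{-2})$. By Cauchy–Schwarz again, the right-hand side of Eq. (31) has average $O(1)$.

With Eq. (30), we obtain $\mathcal N(E+|\lambda|L^{-23})-\mathcal N(E)\le C/L$. Monotonicity then gives Eq. (29) for $x\le5^{-23}|\lambda|$. For larger $x$, it follows from the bound on $\mathcal N$.

Finally, an integration by parts turns the right-hand side of Eq. (9) into

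$$\int_0^\infty\frac{\varepsilon^2}{x(x^2+\varepsilon^2)}\,\big[\mathcal N(E+x)-\mathcal N(E-x)\big]\,dx.$$

The range $x\le1$ contributes at most $C(\varepsilon/|\lambda|)^{1/23}$ by Eq. (29), and the range $x>1$ at most $C\varepsilon^2$. This proves Eq. (22).

**Third-order term for a smooth pupil.** The leading detuning-dependent term in Eq. (24) has a closed form. Equations (2) and (15) give

$$\gamma_3=\frac1{2k^3}\,\mathrm{Im}\int_0^\infty\!\!\int_0^\infty e^{2ik(t_1+t_2)}\,\mathrm{Re}\big[c(t_1)c(t_2)c^*(t_1+t_2)\big]\,dt_1dt_2.$$

Let $H(p)=\mathrm{P}\!\int I(p')\,dp'/(p-p')$, so that $\int_0^\infty e^{-ipt}c(t)\,dt=\pi I(p)-iH(p)$. Inserting Eq. (1) for $c(t_1+t_2)$ yields

$$\gamma_3(k)=\frac{\pi}{2k^3}\int I(p)\,I(p+2k)\,\big[H(p+2k)-H(p)\big]\,dp. \tag{32}$$
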